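\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Convergence Rate of WaveHoltz\\ for Energy Conserving Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The WaveHoltz iteration solves the Dirichlet and Neumann problems for the Helmholtz equation with convergence factor $1-O(\delta^2)$, where $\delta$ is the relative distance to resonance. A filter is presented for which the Krylov accelerated iteration has an explicit error exponent that depends only on the simulated time, the frequency, the dimension and the volume of the cavity. Under a weak separation condition on the spectrum, and for sources that excite every mode, no filter and no Krylov method has a better exponent. At high frequency the number of periods that is necessary and sufficient is then asymptotic to twice the area in square wavelengths in two dimensions, and to $\pi$ times the volume in cubic wavelengths in three.
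\end{abstract}

\section{Introduction}
A wave that is launched in a closed cavity never leaves it. The field it builds up is governed by resonances that crowd closer together as the frequency grows. For this reason interior problems are among the hardest for iterative solvers of the Helmholtz equation
\begin{equation}\label{helm}
\nabla\cdot(c^2(x)\nabla u)+\omega^2u=f(x),\qquad x\in\Omega\subset\mathbb R^d .
\end{equation}
Time domain methods replace \eqref{helm} by a sequence of wave equation solves, and a natural measure of their cost is the total time simulated. In this paper we determine how much simulated time is needed to reach a given accuracy.

The WaveHoltz iteration of Appel\"o, Garcia and Runborg \cite{AGR} evolves the wave equation for one period, filters the result in time and restarts. Their main theorem states that for Dirichlet and Neumann conditions it converges in $H^1$ with factor $1-O(\delta^2)$, where $\delta$ is the relative distance from $\omega$ to the nearest resonance. From the average eigenvalue spacing they predict $\omega^{2d}$ plain iterations and $\omega^d$ conjugate gradient iterations. They observe somewhat smaller exponents in experiments and leave the design of better filters open.

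Much of the later analysis concerns other settings. Garcia, Appel\"o and Runborg \cite{GAR} treat damping and one-dimensional impedance conditions, Rotem, Runborg and Appel\"o \cite{RRA} semi-discretizations, Appel\"o et al.\ \cite{ABHS} implicit time stepping, and Runborg and Backman \cite{RB} the whole space. For closed cavities, the recent deflation study of Appel\"o, Henshaw and Peng \cite{AHP} again derives the count $\omega^d$ from the condition number and the average gap. The effect of near-resonant modes on GMRES for other formulations is analyzed by Marchand et al.\ \cite{MGSS} and Dolean et al.\ \cite{DMMR}.

To describe our results, let $d\ge2$, let $\sigma_k$ be the volume of the unit ball in $\mathbb R^k$, and define the \emph{critical time}
\begin{equation}\label{tstar}
t_*(\omega)=\sigma_{d-1}\Big(\frac{\omega}{2\pi}\Big)^{d-1}\int_\Omega c(x)^{-d}\,dx .
\end{equation}
Let $a(t)$ be the inverse function of $t_*$, and put
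\begin{equation}\label{Phi}
\Phi_t(z)=\int_0^t\re\sqrt{a(s)^2-z^2}\,ds ,
\end{equation}
with the principal square root. Note that $\Phi_t(\omega)=0$ exactly when $t\le t_*(\omega)$. We prove that the best relative error attainable in simulated time $t$ is
\[
\exp\big(-\Phi_t(\omega)+o(\omega^d+a(t)^d)\big).
\]
The upper bound is attained by WaveHoltz with an explicit filter and MINRES (Theorem~\ref{upper}). It holds for bounded measurable $c$. It covers every fixed nonresonant frequency and, uniformly, all but an arbitrarily small fraction of frequencies. The lower bound applies to every filter and every Krylov method (Theorem~\ref{lower}). It requires a Weyl law with remainder, and that neither the eigenvalue gaps nor the coefficients of $f$ be extremely small. The spectral conditions hold for almost every box, and the gap condition cannot simply be dropped. For a random box we also show that a small fixed tolerance is typically out of reach before the critical time (Theorem~\ref{boxthm}). Measured in periods, that time is $\sigma_{d-1}\int_\Omega(\omega/2\pi c)^d\,dx$.

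The approach owes much to the theory of superlinear convergence of Beckermann and Kuijlaars \cite{BK1,BK2}, which rests on Rakhmanov's constrained energy problem \cite{Rak}. Formula \eqref{Phi} is the analogue, for functions of exponential type, of their integral of Green functions; see also \cite{BR}. The filter is the classical window of van der Maas \cite{vdM}. That spectral density governs the required observation time is familiar in signal processing; see \cite{SCR} for a recent analysis.

Section 2 introduces and analyzes the method, Section 3 contains the lower bounds, and Section 4 concludes. Two lemmas are proved in the appendices.

\section{WaveHoltz with an Optimal Filter}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain or a box. Let $f\in L^2(\Omega)$ be real, and let $c$ be measurable with $0<c_{\min}\le c\le c_{\max}$. We write $L=-\nabla\cdot(c^2\nabla)$, with Dirichlet or Neumann conditions, and denote its orthonormal eigenmodes by $(\lambda_j^2,\phi_j)$, where $0\le\lambda_1\le\lambda_2\le\cdots$. Hats denote coefficients in this basis, so that $\hat u_j=\hat f_j/(\omega^2-\lambda_j^2)$. We take $\omega\ge1$, which is a choice of unit, and assume $\delta>0$, where
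\[
\delta_j=\frac{\lambda_j-\omega}{\omega},\qquad \delta=\min\big(1,\min_j|\delta_j|\big).
\]
The constants $C$, and those implied by $\lesssim$ and $\asymp$, may depend on the cavity and on parameters declared fixed. They never depend on frequencies or times.

\subsection{Filters for the Energy Conserving Case}
The solution of $w_{ss}=-Lw-f\cos(\omega s)$ with $w(0)=v$ and $w_s(0)=0$ is
\[
w(s)=u\cos(\omega s)+\cos(s\sqrt L)(v-u).
\]
A \emph{filter} is a finite real measure $\mu$ on $[0,T]$ whose transfer function $\beta(\lambda)=\int\cos(\lambda s)\,d\mu(s)$ satisfies $\beta(\omega)=1$. The WaveHoltz operator is then
\[
\Pi v=\int w(s)\,d\mu(s)=u+\mathcal S(v-u),\qquad \mathcal S=\beta(\sqrt L).
\]
Thus $u$ solves $\mathcal Au=b$, with $\mathcal A=I-\mathcal S$ and $b=\Pi0$, and applying $\mathcal A$ costs one wave solve of length $T$. The choice in \cite{AGR} is $T=2\pi/\omega$ and $d\mu=\frac2T(\cos\omega s-\frac14)\,ds$. We instead pick a cutoff frequency $a>\omega$ and set
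\begin{equation}\label{filter}
\boxed{\ \Pi v=\frac1{\cosh(T\sqrt{a^2-\omega^2})}\left(w(T)+aT\int_0^T\frac{I_1(a\sqrt{T^2-s^2})}{\sqrt{T^2-s^2}}\,w(s)\,ds\right),\ }
\end{equation}
where $I_1$ is the modified Bessel function. The transfer function of this filter is \cite{vdM}
\begin{equation}\label{beta}
\beta(\lambda)=\frac{\cos(T\sqrt{\lambda^2-a^2})}{\cosh(T\sqrt{a^2-\omega^2})}.
\end{equation}

The operator $\mathcal A$ is self-adjoint both in $L^2$ and in the $H^1$ inner product $\int_\Omega(vv'+c^2\nabla v\cdot\nabla v')$. We run MINRES from $v^0=0$ in either one, and in this section $\|\cdot\|$ is the corresponding norm. By the minimal residual property,
\begin{equation}\label{minres}
\|u-v^n\|\le\operatorname{cond}(\mathcal A)\,\sup_j|p(\beta(\lambda_j))|\,\|u\|
\end{equation}
for every polynomial $p$ of degree at most $n$ with $p(1)=1$.

\subsection{Counting Resonances}
Let $N(\lambda)=\#\{j:\lambda_j\le\lambda\}$. Weyl's law holds for bounded measurable coefficients \cite{BS}:
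\[
N(\lambda)=W\lambda^d+o(\lambda^d),\qquad W=\frac{\sigma_d}{(2\pi)^d}\int_\Omega c^{-d}\,dx .
\]
We will sometimes assume the stronger form
\begin{equation}\label{W}
N(\lambda)=W\lambda^d+O\big((1+\lambda)^{d-\gamma_0}\big)\quad\text{for some }\gamma_0\in(0,1].
\end{equation}
This holds with $\gamma_0=1$ when $c$ and $\partial\Omega$ are smooth \cite{SV}, and, by counting lattice points, for boxes with constant $c$.

Put $\rho(\lambda)=dW|\lambda|^{d-1}$ and $\tau_k=\int_0^{\pi/2}\sin^k\theta\,d\theta$. The identities $\sigma_k=2\tau_k\sigma_{k-1}$ and $k\tau_k\tau_{k-1}=\pi/2$ turn \eqref{tstar} into
\begin{equation}\label{abel}
t_*(a)=2dW\tau_{d-1}a^{d-1}=2\int_0^a\frac{\rho(s)}{\sqrt{a^2-s^2}}\,ds .
\end{equation}

Closeness to resonance will enter only through the number
\[
K(\omega)=\omega^{-d}\sum_{|\delta_j|\le1}\log^2|\delta_j| ,
\]
which is finite at every nonresonant frequency.

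\begin{lemma}\label{Klem}
The mean of $K$ over $[k,2k]$ is bounded uniformly in $k\ge1$. If \eqref{W} holds, then $K(\omega)\lesssim1+\omega^{-\gamma_0}\log^2\delta$.
\end{lemma}
\begin{proof}
Only the $O(k^d)$ values $\lambda_j\le4k$ contribute to the mean. Each contributes $O(k^{-d})$, since $\log^2$ is locally integrable. Under \eqref{W}, at most $O((s+\omega^{-\gamma_0})\omega^d)$ indices have $|\delta_j|\le s\le1$. We sum over dyadic $s\ge\omega^{-\gamma_0}$ and bound each remaining term by $\log^2\delta$.
\end{proof}

A condition $K(\omega)\le K_0$ therefore excludes at most a fraction $C/K_0$ of each octave. For smooth data and $K_0$ large, it admits every $\omega$ with $\delta\ge e^{-\sqrt\omega}$.

\subsection{Analysis of the Accelerated Iteration}
We first need polynomials that are small on an interval and on a set of outliers. Estimates of the following Green function form are studied in \cite{BH}. We can afford to lose a factor $\sqrt n$, which makes the proof short.

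\begin{lemma}\label{poly}
Let $x_*=\cosh\theta_*$ and $x_j=\cosh\theta_j$ for $1\le j\le m$, where $\theta_*,\theta_j>0$ and $\theta_j\neq\theta_*$. For each $n\ge1$ there is a real polynomial $p$ of degree at most $n$ such that $p(x_*)=1$ and
\[
|p|\le8\sqrt n\,e^{G-n\theta_*}\ \text{ on }[-1,1]\cup\{x_1,\dots,x_m\},\qquad
G=\sum_j\log\frac{\sinh\frac12(\theta_j+\theta_*)}{\sinh\frac12|\theta_j-\theta_*|}.
\]
\end{lemma}
\begin{proof}
With $z_j=e^{-\theta_j}$, form the Blaschke product $\mathcal B(z)=\prod_j\frac{z-z_j}{1-z_jz}=\sum_{k\ge0}h_kz^k$. Then $\sum h_k^2=1$ and $|\mathcal B(e^{-\theta_*})|=e^{-G}$. Define a polynomial in $x=(z+z^{-1})/2$ by
\[
P(x)=\sum_{k=0}^nh_k(z^{k-n}+z^{n-k})=z^{-n}\mathcal B(z)+\mathcal R(z).
\]
The function $\mathcal R$ is analytic in the closed unit disk. On $|z|=1$ the Cauchy--Schwarz inequality gives $|P|\le2\sqrt{n+1}$. Hence $|\mathcal R|\le1+2\sqrt{n+1}\le4\sqrt n$ on the circle, and so in the disk. It follows that $|P|\le4\sqrt n$ on $[-1,1]$ and at each $x_j$, while $|P(x_*)|\ge e^{n\theta_*-G}-4\sqrt n$. If $e^{n\theta_*-G}\ge8\sqrt n$ we take $p=P/P(x_*)$. Otherwise we take $p=1$.
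\end{proof}

For the filter \eqref{beta} the outliers come from the modes with $\lambda_j<a$. To estimate their contribution, let $\kappa(s)=\sqrt{a^2-s^2}$ and
\[
g(s)=\log\frac{\kappa(s)+\kappa(\omega)}{|\kappa(s)-\kappa(\omega)|}=\log\frac{(\kappa(s)+\kappa(\omega))^2}{|s^2-\omega^2|}\ge0,\qquad0\le s\le a .
\]

\begin{lemma}\label{sum}
Fix $K_0$ and let $t=t_*(a)$. As $a\to\infty$, uniformly for $1\le\omega<a$ with $K(\omega)\le K_0$,
\[
\sum_{\lambda_j<a}g(\lambda_j)^2\lesssim a^d,\qquad
\sum_{\lambda_j<a}g(\lambda_j)\le t\kappa(\omega)-\Phi_t(\omega)+o(a^d).
\]
\end{lemma}
\begin{proof}
For $\lambda_j\le2\omega$ we have $g(\lambda_j)\le2\log(2a/\omega)+\log(1/|\delta_j|)$. The squares of these terms add up to $O(\omega^d\log^2(2a/\omega)+K_0\omega^d)=O(a^d)$. For $\lambda_j>2\omega$ we have $g(\lambda_j)\le\log(6a^2/\lambda_j^2)$, and a dyadic sum using $N(\lambda)\lesssim\lambda^d$ again gives $O(a^d)$.

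Next we claim that
\begin{equation}\label{ident}
\int_0^ag(s)\rho(s)\,ds=t\kappa(\omega)-\Phi_t(\omega).
\end{equation}
Both sides tend to zero as $a\downarrow\omega$. Since $g(a)=0$ and $\partial_ag(s)=2a/(\kappa(s)\kappa(\omega))$, formula \eqref{abel} shows that the left side has $a$-derivative $at/\kappa(\omega)$. So does the right side, because $\partial_t\Phi_t(\omega)=\kappa(\omega)$. This proves \eqref{ident}.

Finally, let $\Delta=\sup_{s\le a}|N(s)-Ws^d|=o(a^d)$. The function $g$ increases on $(0,\omega)$ and decreases on $(\omega,a)$. Its superlevel sets are therefore intervals, and on each of them the eigenvalue count differs from the integral of $\rho$ by at most $2\Delta$. For any $H>0$ we have $g\le\min(g,H)+g^2/H$, and hence
\[
\sum_{\lambda_j<a}g(\lambda_j)\le\int_0^ag\rho\,ds+2H\Delta+Ca^d/H .
\]
The choice $H=(a^d/\Delta)^{1/2}$ completes the proof.
\end{proof}

We can now prove the convergence result. The method needs no information about the spectrum beyond the volume $\int_\Omega c^{-d}$.

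\begin{theorem}\label{upper}
Fix $\eta>0$ and $K_0$. Given a large time $t$, let $a=a(t)$, $n=\lceil ta\log a\rceil$ and $T=t/n$. Let $v^n$ be the $n$th MINRES iterate for the filter \eqref{filter}. Then, in $L^2$ or in $H^1$,
\[
\|u-v^n\|\le\exp\big(-(1-o(1))\Phi_t(\omega)\big)\,\|u\|\qquad\text{as }t\to\infty,
\]
uniformly in $f$ and in all $\omega\ge1$ with $t\ge(1+\eta)t_*(\omega)$ and $K(\omega)\le K_0$.
\end{theorem}
\begin{proof}
The hypothesis on $t$ gives $\kappa(\omega)\asymp a$ and $\Phi_t(\omega)\asymp a^d$. Also $T\asymp1/(a\log a)$. Put $x_j=\cos(T\sqrt{\lambda_j^2-a^2})$ and $x_*=\cosh(T\kappa(\omega))$, so that $\beta(\lambda_j)=x_j/x_*$. If $\lambda_j\ge a$ then $x_j\in[-1,1]$. Otherwise $x_j=\cosh(T\kappa(\lambda_j))$.

The function $y\mapsto\cosh(T\sqrt y)$ has derivative at least $T^2/2$. Therefore, for all $j$,
\[
\tfrac12T^2\min\big(\omega^2\delta,\kappa(\omega)^2\big)\le|x_j-x_*|\le2\cosh(aT).
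\]
Since $\log^2\delta\le K_0\omega^d$, we get $\log\operatorname{cond}(\mathcal A)\lesssim a^{d/2}$.

We apply Lemma~\ref{poly} with $\theta_j=T\kappa(\lambda_j)$ and $\theta_*=T\kappa(\omega)$. The function $\log(\sinh y/y)$ has Lipschitz constant one, so
\[
G\le\sum_{\lambda_j<a}g(\lambda_j)+N(a)\theta_*,\qquad N(a)\theta_*\lesssim a^d/\log a .
\]
As $n\theta_*=t\kappa(\omega)$, Lemma~\ref{sum} gives $G-n\theta_*\le-\Phi_t(\omega)+o(a^d)$. The theorem now follows from \eqref{minres}.
\end{proof}

\begin{remark}
At any fixed nonresonant frequency, $\Phi_t(\omega)\sim\frac{d-1}d\,t\,a(t)$, which is a constant times $t^{d/(d-1)}$. In two dimensions the error is thus at most $\exp(-(1-o(1))\pi t^2/2V)$, with $V=\int_\Omega c^{-2}$. The exponent given by the theorem in \cite{AGR} is of order $\delta^2\omega t$.
\end{remark}

\begin{remark}
At high frequency, with $t=r\,t_*(\omega)$ and $r>1$,
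\[
\Phi_t(\omega)=\omega t_*(\omega)\int_1^r\sqrt{s^{2/(d-1)}-1}\,ds .
\]
Every tolerance $\eps$ with $\log(1/\eps)=o(\omega^d)$ is therefore reached in time $(1+o(1))t_*(\omega)$. This is asymptotically $2N(\omega)/\pi$ periods when $d=2$, and $3N(\omega)/4$ periods when $d=3$.
\end{remark}

\section{Lower Bounds for All Filters}
From now on $\|\cdot\|$ is the $L^2$ norm. Define
\[
V_t=\overline{\operatorname{span}}\{\cos(s\sqrt L)f:0\le s\le t\},\qquad E_t(\omega)=\frac{\dist(u,V_t)}{\|u\|}.
\]
The product formula for cosines gives $\cos(s\sqrt L)V_t\subset V_{t+s}$. By Duhamel's formula, a wave solve of length $s$ with data and forcing in $V_t$ then stays in $V_{t+s}$. Consider any method that starts from $f$ and uses linear combinations, time filtering and wave solves of total length $t$. Its output lies in $V_t$, however its scalar coefficients are chosen. Hence $E_t(\omega)$ is a lower bound for the relative error of WaveHoltz with any filter and any Krylov method. In particular, the iterate in Theorem~\ref{upper} lies in $V_t$.

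\subsection{Transfer Functions That Are Small on the Spectrum}
A transfer function that is small at every $\lambda_j$ can still be huge between the eigenvalues. We control it by a subharmonic majorant. Fix $q,\gamma\in(0,1)$. For a frequency $a$ and a scale $1\le B\le a^d$, set
\[
\varrho=a^{d-1},\qquad X(x)=B+\varrho|x-a|,\qquad\rho_a=\min(\rho,\rho(a)),
\]
and, for $z=x+iy$,
\[
U(z)=q\,\Phi_{t_*(a)}(z)+\Psi(z),\qquad\Psi(z)=\re\big(B+\varrho|y|-i\varrho(x-a)\big)^{1-\gamma/4}.
\]
Implied constants below do not depend on $B$. Since $\re\sqrt{s^2-z^2}\ge|y|$ for real $s$,
\begin{equation}\label{Ubounds}
\Phi_t(z)\ge t|y|,\qquad \Psi(z)\gtrsim(X(x)+\varrho|y|)^{1-\gamma/4},\qquad\Psi(x)\le X(x)^{1-\gamma/4}.
\end{equation}

The function $U$ is continuous and subharmonic, and it is harmonic off the real axis. Its Riesz measure has density $\nu(x)=\pi^{-1}\partial_yU(x+i0)$. The density of $\Phi_{t_*(a)}$ is
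\[
\frac1\pi\int_0^{\min(a,|x|)}\frac{|x|\,t_*'(s)}{\sqrt{x^2-s^2}}\,ds .
\]
For $|x|\le a$ this equals $\rho(x)$, by \eqref{abel} and $(d-1)\tau_{d-1}\tau_{d-2}=\pi/2$. For $|x|\ge a$ it decreases with $|x|$. Adding the contribution of $\Psi$, we get
\begin{equation}\label{nu}
\nu(x)\le q\rho_a(x)+\varrho X(x)^{-\gamma/4}.
\end{equation}
We use Jensen's formula in the following form. Suppose that $F$ is entire, that $|F|\le Me^U$ on a disk $|z-x|\le R$ with $x$ real, and that $F$ has at least $n(r)$ zeros in $|z-x|\le r$. Then
\begin{equation}\label{jensen}
\log|F(x)|\le\log M+U(x)-\int_0^R\Big(n(r)-\int_{x-r}^{x+r}\nu\Big)\frac{dr}r .
\end{equation}

We call the frequency $a$ \emph{$B$-regular} if
\begin{itemize}
\item[(R1)] every compact interval $I\subset[0,\infty)$ contains at least $\int_I\rho_a-\max_IX^{1-\gamma}$ of the $\lambda_j$;
\item[(R2)] $|\lambda_i-\lambda_j|\ge\varrho^{-1}\exp\big(-X(\lambda_j)^{\gamma/(10d)}\big)$ whenever $i\ne j$.
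\end{itemize}
Informally, the eigenvalues are well distributed on scales beyond $B$ mean spacings around $a$. The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{key}
There is a $B_0$, depending only on $q,\gamma,d$ and two-sided bounds for $W$, with the following property. Let $a$ be $B$-regular, with $B_0\le B\le a^d$. Let $F$ be an even entire function such that
\[
F(z)=O\big((1+|z|)^2e^{qt_*(a)|y|}\big),\qquad|F(\lambda_j)|\le\exp\sqrt{X(\lambda_j)}\quad\text{for all }j .
\]
Then $|F|\le e^U$ in the whole plane.
\end{lemma}

The lemma translates into an error bound as follows. Let $a$ and $B$ be as in the lemma, let $t\le qt_*(a)$, and suppose that for some $\Lambda>0$,
\begin{equation}\label{coef}
|\hat u_j|\ge\Lambda\exp\big(-\sqrt{X(\lambda_j)}\big)\quad\text{for all }j .
\end{equation}
Let $v=F_0(\sqrt L)f$, where $F_0$ is a finite combination of functions $\cos(sz)$ with $0\le s\le t$. The function $F_1(z)=1-(\omega^2-z^2)F_0(z)$ satisfies $F_1(\omega)=1$ and $\hat u_j-\hat v_j=F_1(\lambda_j)\hat u_j$. Hence the lemma applies to $\Lambda F_1/\eps$ for every $\eps>\|u-v\|$. We evaluate at $\omega$ and use the density of such $v$ in $V_t$ to get
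\begin{equation}\label{distbound}
\dist(u,V_t)\ge\Lambda e^{-U(\omega)} .
\end{equation}

\subsection{Cavities with Separated Spectrum}
We say that the spectrum is \emph{separated}, and that $f$ \emph{excites every mode}, if for each $\epsilon>0$ there is a $C_\epsilon$ such that, respectively,
\[
\lambda_{j+1}-\lambda_j\ge C_\epsilon^{-1}\exp(-\lambda_j^\epsilon),\qquad|\hat f_j|\ge C_\epsilon^{-1}\exp(-\lambda_j^\epsilon)\qquad\text{for all }j .
\]
Any polynomial lower bound is enough.

\begin{lemma}\label{global}
Assume \eqref{W}, a separated spectrum and $\gamma<\gamma_0/d$, and let $a$ be sufficiently large. Then, for every $B$, {\rm(R1)} holds when $I\not\subset[a/2,2a]$ and {\rm(R2)} holds when $\lambda_j\notin[a/2,2a]$. Moreover, $a$ is $a^d$-regular.
\end{lemma}
\begin{proof}
Let $y=\max I$. In all the stated cases $\max_IX\gtrsim\varrho(a+y)$ and $X(\lambda_j)\gtrsim\varrho(a+\lambda_j)$. Separation with $\epsilon=\gamma/(20d)$ then gives (R2).

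By \eqref{W}, the interval $I$ contains at least $\int_I\rho-C(1+y)^{d-\gamma_0}$ of the $\lambda_j$. This lower bound remains valid when multiplied by $\theta=\int_I\rho_a/\int_I\rho\le1$. Since $\int_I\rho\ge W|I|y^{d-1}$, we have $\theta\lesssim(a/y)^{d-1}$. The count thus falls short of $\int_I\rho_a$ by at most
\[
C\varrho(a+y)^{1-\gamma_0}\le C\big(\varrho(a+y)\big)^{1-\gamma_0/d},
\]
and (R1) follows.
\end{proof}

\begin{theorem}\label{lower}
Assume that \eqref{W} holds, that the spectrum is separated and that $f$ excites every mode.
\begin{itemize}
\item[\rm(a)] As $\omega+t\to\infty$, uniformly over all nonresonant $\omega\ge1$,
\[
\dist(u,V_t)\ge\exp\big(-\Phi_t(\omega)-o(\omega^d+a(t)^d)\big).
\]
For each fixed $K_0$, uniformly over $K(\omega)\le K_0$,
\[
\boxed{\ \log E_t(\omega)=-\Phi_t(\omega)+o(\omega^d+a(t)^d).\ }
\]
\item[\rm(b)] If $\eps>0$ and $0<q<1-\eps^2$, there is a sequence $\omega\to\infty$ along which $K(\omega)$ is bounded and $E_{qt_*(\omega)}(\omega)\ge\eps$.
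\end{itemize}
\end{theorem}
\begin{proof}
Throughout we take $\gamma=\gamma_0/(2d)$ and $B=a^d$. Then $a$ is $B$-regular when it is large, and $X(\lambda_j)\ge a\max(a,\lambda_j)$.

(a) Since $V_t$ grows with $t$, it suffices to prove the lower bound for $t\ge t_*(\omega)$. Fix $q<1$ and let $a=a(t/q)\ge\omega$. We have $|\hat u_j|\ge|\hat f_j|/(a+\lambda_j)^2$, so \eqref{coef} holds with $\Lambda=1$ for large $a$. By \eqref{Phi} and \eqref{Ubounds},
\[
U(\omega)\le\Phi_t(\omega)+(1/q-1)\,ta+(2a^d)^{1-\gamma/4}.
\]
As $ta\asymp a^d$ and $q$ can be taken arbitrarily close to one, \eqref{distbound} gives the first claim.

If $K(\omega)\le K_0$, then $\|u\|\le\|f\|/\delta\le\|f\|\exp\sqrt{K_0\omega^d}$, so $E_t(\omega)$ obeys the same lower bound. The matching upper bound is Theorem~\ref{upper} when $t\ge(1+\eta)t_*(\omega)$. For smaller $t$ we have $E_t(\omega)\le1$ and $\Phi_t(\omega)\le C\eta\omega^d$, where $C$ is independent of $\eta\in(0,1)$. Letting $\eta\to0$ proves the second claim.

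(b) Choose $q<q_1<q_2<1-\eps^2$. Then choose $h\in(0,1)$ with $q(1+2h)^{d-1}\le q_1$ and $q_2(1+2h)<1-\eps^2$. For large $a$, put $t=q_1t_*(a)$ and form $U$ with $q_1$ in place of $q$. Since $f$ excites every mode, Lemma~\ref{key} gives $|F|\le e^U\|F(\sqrt L)f\|$ for all finite combinations $F$ of $\cos(sz)$, $0\le s\le t$. Passing to limits, every $v\in V_t$ equals $F(\sqrt L)f$ for an entire $F$ that depends linearly on $v$ and satisfies $|F|\le e^U\|v\|$.

Let $I=[a,(1+h)a]$, and let $Y$ be the set of integer multiples of $1/(q_2\rho(a))$ within distance $h^2a$ of $I$. The $v$ for which $F$ vanishes on $Y$ form a closed subspace $V'\subset V_t$ of codimension at most $\#Y$. On $I$ we have $U=\Psi=o(a^d)$. Hence \eqref{nu} and \eqref{jensen}, with $R=h^2a$, give
\[
|F(x)|\le\exp\big(-2(q_2-q_1)h^2a\rho(a)+o(a^d)\big)\|v\|,\qquad x\in I,\ v\in V'.
\]
So for $\lambda_j\in I$ the projection of $\phi_j$ onto $V'$ is exponentially small. If $P$ is the orthogonal projection onto $V_t$, it follows that
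\[
\sum_{\lambda_j\in I}\|P\phi_j\|^2\le\#Y+o(1)\le q_2(1+2h)\,ha\rho(a)+2 .
\]
The sum has at least $(1-o(1))ha\rho(a)$ terms, so one of them is at most $q_2(1+2h)+o(1)$.

For that $j$, take $\omega=\lambda_j+\exp(-a^{\gamma_0/3})$. By separation and Lemma~\ref{Klem}, $K(\omega)$ is bounded. Moreover $|\hat u_j|\ge\exp(a^{\gamma_0/3}-a^{o(1)})$, while $\|u-\hat u_j\phi_j\|\le\exp(a^{o(1)})$. Hence $E_t(\omega)^2\ge1-q_2(1+2h)-o(1)>\eps^2$ for large $a$. Since $qt_*(\omega)\le t$, this proves (b).
\end{proof}

\begin{remark}
Some separation is necessary. In the cube $(0,\pi)^d$ with $c=1$ and $d\ge3$, the $\lambda_j^2$ are integers, so only $o(a^d)$ distinct values $\lambda_j$ lie below $a$. We may apply Lemma~\ref{poly} to the distinct outliers only. Then $G=o(a^d)$, by Lemma~\ref{sum} and the Cauchy--Schwarz inequality. With $a=2\omega$ and $K(\omega)\le K_0$, the proof of Theorem~\ref{upper} gives an exponentially small error at time $qt_*(\omega)$ for every $q>0$.
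\end{remark}

\subsection{Fixed Tolerance at a Typical Frequency}
Part (b) of Theorem~\ref{lower} uses frequencies very near resonance. We now show, for random boxes, that the critical time is also needed at typical frequencies. Let $c=1$, impose Dirichlet conditions, and let
\begin{equation}\label{box}
\Omega=\prod_{i=1}^d\big(0,\pi/\sqrt{\alpha_i}\big),\qquad\alpha\ \text{uniformly distributed in }[1,2]^d,\qquad|\hat f_j|\asymp\lambda_j^{-d},
\end{equation}
with constants independent of $\alpha$. Here \eqref{W} holds with $\gamma_0=1$, uniformly in $\alpha$. The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{boxlem}
In the setting \eqref{box} the spectrum is almost surely separated, and $\mathbb P(\delta\le s\omega^{-d})\lesssim s$ for $s\le1$ and large $\omega$. Let $\gamma=1/(100d)$, $a=\omega$ and $\eta>0$. For every sufficiently large $B$, and then all sufficiently large $\omega$, the following has probability at least $1-\eta$: the frequency $\omega$ is $B$-regular and \eqref{coef} holds with $\Lambda=\|u\|$.
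\end{lemma}

\begin{theorem}\label{boxthm}
In the setting \eqref{box}, for all $q,\eta\in(0,1)$ there is an $\eps>0$ such that
\[
\mathbb P\big(E_{qt_*(\omega)}(\omega)\ge\eps\big)\ge1-\eta\qquad\text{for every sufficiently large }\omega .
\]
Consequently, if $\eps(\omega)\to0$ and $\log(1/\eps(\omega))=o(\omega^d)$, then
\[
\frac{\inf\{t:E_t(\omega)\le\eps(\omega)\}}{t_*(\omega)}\to1\quad\text{in probability as }\omega\to\infty .
\]
\end{theorem}
\begin{proof}
Fix $B\ge B_0$ as in Lemma~\ref{boxlem}. With $a=\omega$ we have $U(\omega)=B^{1-\gamma/4}$, so \eqref{distbound} gives the first claim with $\eps=\exp(-B^{1-\gamma/4})$. This also gives the lower bound in the second claim. For the upper bound, Lemmas~\ref{Klem} and~\ref{boxlem} show that $K(\omega)\le K_0$ with probability tending to one, for a suitable $K_0$. Theorem~\ref{upper} then applies uniformly in $\alpha$, because its proof uses the cavity only through Weyl's law.
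\end{proof}

\begin{remark}
Each step of the original iteration simulates one period. Theorems~\ref{lower} and~\ref{boxthm} therefore bound its iteration count from below, with any Krylov acceleration. In these settings the order $\omega^d$ predicted in \cite{AGR} cannot be lowered.
\end{remark}

\section{Summary and Future Work}
For energy conserving problems, the convergence factor $1-O(\delta^2)$ has been replaced by the exponent $\Phi_t(\omega)$. This exponent does not involve the gap, and it is attained by the filter \eqref{filter} with MINRES. For separated spectra it is optimal, including its constant, among all methods built from wave solves started from the source.

Several questions remain. We have verified separation only for almost every box, and the fixed tolerance bound at typical frequencies is proved only for random boxes. We have not determined the exact constant for the original filter. The analysis is for the continuous problem in exact arithmetic, so the effects of discretization and of loss of orthogonality remain to be studied. Finally, the lower bounds do not cover preconditioners or deflation, which use vectors outside $V_t$.

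\appendix
\section{Proof of Lemma~\ref{key}}\label{appA}
By \eqref{Ubounds}, $|F|e^{-U}$ tends to zero at infinity. Since $\log|F|-U$ is subharmonic off the real axis, the maximum $M$ of $|F|e^{-U}$ is attained at a real point $x_0$. We suppose that $M>1$ and derive a contradiction.

Write $X_0=X(x_0)\ge B_0$, and choose a radius as follows:
\[
\text{Case 1, }|x_0|\ge a/2:\quad R=X_0^{1-\gamma/2}/\varrho;\qquad\quad
\text{Case 2, }|x_0|<a/2:\quad R=aX_0^{-\gamma/(8d)} .
\]
In Case 1 we have $X_0\le5\varrho|x_0|$, so $R\le|x_0|/2$ when $B_0$ is large. In Case 2 we have $X_0\asymp a^d$ and $R\le a/4$. In both cases $X_0/2\le X\le2X_0$ on $I_0=[x_0-R,x_0+R]$. Let $D$ be the disk $|z-x_0|\le R$, and put $m(r)=\int_{x_0-r}^{x_0+r}\rho_a\lesssim\varrho r$.

\emph{Nodes.} Let $Z$ consist of the $\lceil m(R)\rceil$ points of $\{\pm\lambda_j:j\ge2\}\cap I_0$ nearest to $x_0$, or of all of them if there are fewer. Let $n(r)$ be the number of points of $Z$ within distance $r$ of $x_0$. We apply (R1) to the positive part and the reflected negative part of $[x_0-r,x_0+r]$. Since $X(|x|)\le X(x)$ and $n(r)\ge0$, this gives
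\begin{equation}\label{count}
n(r)\ge m(r)-C\min(\varrho r,X_0^{1-\gamma}),\qquad0<r\le R .
\end{equation}
By (R2), the points of $Z$ are at least $\varrho^{-1}\exp(-(2X_0)^{\gamma/(10d)})$ apart. For points of opposite sign this uses $\lambda_i+\lambda_j\ge\lambda_j-\lambda_1$.

\emph{Interpolation.} Let $Q$ be the Lagrange interpolant of $F$ on $Z$. Since $F$ is even, $|F|\le\exp\sqrt{2X_0}$ on $Z$. Also $\#Z\lesssim\varrho R$. Lagrange's formula therefore gives
\[
\log\max_D|Q|\le C\big(X_0^{1/2}+\varrho R\,X_0^{\gamma/(10d)}\big).
\]
In Case 1 the right side is $o(X_0^{1-\gamma/4})$, whereas $U\ge\Psi\gtrsim X_0^{1-\gamma/4}$ on $D$. In Case 2 the right side is $o(X_0)$, whereas $U\gtrsim a^d\asymp X_0$ on $D$. Indeed $|z|\le3a/4$ there, so $\re\sqrt{s^2-z^2}\gtrsim a$ for $7a/8\le s\le a$. Thus in both cases
\[
|Q|\le\tfrac14e^U\quad\text{on }D
\]
when $B_0$ is large.

\emph{Counting zeros.} The function $F-Q$ vanishes on $Z$ and is bounded by $2Me^U$ on $D$. By \eqref{nu} and \eqref{count}, the integral in \eqref{jensen} is at least
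\[
(1-q)\int_0^Rm(r)\frac{dr}r-CX_0^{1-\gamma}\log X_0-C\varrho RX_0^{-\gamma/4}.
\]
In Case 1, $m(r)\gtrsim\varrho r$, so the first term is $\gtrsim\varrho R=X_0^{1-\gamma/2}$. In Case 2, $m(r)\ge2Wr^d$, so the first term is $\gtrsim X_0^{1-\gamma/8}$, while $\varrho R\lesssim X_0$. In both cases the first term dominates, and the integral exceeds $\log8$ when $B_0$ is large. Hence $|F(x_0)-Q(x_0)|\le\frac14Me^{U(x_0)}$. This gives $M\le M/4+1/4$, which contradicts $M>1$.\qed

\section{Proof of Lemma~\ref{boxlem}}\label{appB}
We average over the quadratic form, as in Sarnak's work on flat tori \cite{Sar}. Put $\xi(y)=(y_1^2,\dots,y_d^2)$. The eigenvalues of $L$ are the numbers $\alpha\cdot\xi(m)$, where $m\in\mathbb N^d$ has positive entries. Also $W\lambda^d$ is the volume of $\{y\in\mathbb R_+^d:\alpha\cdot\xi(y)\le\lambda^2\}$.

For a nonzero integer vector $\zeta$ we have $\mathbb P(|\alpha\cdot\zeta|\le h)\le2h$. Take $\zeta=\xi(m)-\xi(m')$ and $h=(|m|+|m'|)^{-2d-1}$. The Borel--Cantelli lemma then gives a polynomial lower bound for the gaps almost surely, so the spectrum is separated. By Lemma~\ref{global}, the parts of (R1) and (R2) listed there hold with probability tending to one as $\omega\to\infty$. It remains to treat $[\omega/2,2\omega]$ and \eqref{coef}. We write $r_j=\varrho|\lambda_j-\omega|$, where $\varrho=\omega^{d-1}$.

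\emph{Step 1: two estimates.} Let $\psi$ be a smooth nonnegative function that equals one on $[1,2]^d$ and is supported in $[1/2,3]^d$. Let $\mu$ be the measure $\psi\,d\alpha$, which dominates $\mathbb P$. For $\xi=\xi(y)$ with $|y|\asymp\omega$, an interval $J$ and $\zeta\ne0$,
\begin{equation}\label{B1}
\mu\{\alpha\cdot\xi\in J\}\lesssim\frac{|J|}{\omega^2},\qquad
\mu\{\alpha\cdot\xi\in J,\ |\alpha\cdot\zeta|\le h\}\lesssim\frac{|J|\,h}{\omega^2|\zeta|}.
\end{equation}
The first bound is clear. So is the second if the angle between $\zeta$ and the line $\mathbb R\xi$ is at least a small constant $\theta_0(d)$. For smaller angles we use $\alpha\cdot\xi\ge|\xi|/2$ to get $|\alpha\cdot\zeta|\ge|\zeta|/4$ on the support of $\psi$. The set is then empty unless $|\zeta|\le4h$, in which case the first bound implies the second.

Next, for $1\le H\lesssim\omega$, summing over $|m|,|m'|\lesssim\omega$,
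\begin{equation}\label{B2}
\sum_{0<|m-m'|\le H}\frac1{|\xi(m)-\xi(m')|}\lesssim\omega^{2d-2}(H/\omega)^{1/2}.
\end{equation}
To see this, let $k=m'-m$ and let $k_i$ be its entry of largest modulus. Then $|\xi(m)-\xi(m')|\gtrsim|k|(m_i+|k|)$. The sum over $m$ is $\lesssim\omega^{d-1}|k|^{-1}\log(C\omega/|k|)\lesssim\omega^{d-1/2}|k|^{-3/2}$, and summing over $k$ gives \eqref{B2} because $d\ge2$. The same proof bounds the corresponding double integral.

\emph{Step 2: variance.} For an interval $I\subset[\omega/4,4\omega]$, let $D_I=\#\{\lambda_j\in I\}-\int_I\rho$ and $\ell=\varrho|I|$. We claim that
\begin{equation}\label{var}
\mathbb E\,D_I^2\lesssim\ell^{2-1/(8d)}\qquad\text{if }\ell\ge1 .
\end{equation}
Since $\ell\lesssim\omega^d$, it is enough to prove the bound $\ell+\ell^2\omega^{-1/8}$. If $|I|\ge\omega^{1/4}$, it follows from \eqref{W}. Otherwise let $J=\{x^2:x\in I\}$, so that $|J|\asymp\ell\omega^{2-d}\lesssim\omega^{5/4}$. Put
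\[
P(y,y')=\mu\{\alpha\cdot\xi(y)\in J,\ \alpha\cdot\xi(y')\in J\},
\]
which vanishes unless $|y|,|y'|\asymp\omega$. With the cells $C_m=m-[0,1)^d$,
\[
\int D_I^2\,d\mu=\sum_{m,m'}\int_{C_m}\int_{C_{m'}}\big(P(m,m')-P(m,y')-P(y,m')+P(y,y')\big)\,dy'\,dy .
\]
For $|m-m'|<\omega^{3/4}$ we drop the negative terms. By \eqref{B1} and \eqref{B2}, the terms $P(m,m)$ contribute $O(\ell)$ and the others contribute $O(\ell^2\omega^{-1/8})$.

Now let $|m-m'|\ge\omega^{3/4}$, and suppose that $P(y,y')\ne0$ at some point of $C_m\times C_{m'}$. Put $\xi=\xi(y)$ and $\zeta=\xi(y)-\xi(y')$. Then $|\zeta|\gtrsim|y-y'|^2\gtrsim\omega^{3/2}$, so $|\zeta|>4|J|$ and the angle in Step 1 is at least $\theta_0$. Within $C_m\times C_{m'}$ the vectors $\xi$ and $\zeta$ change by $O(\omega)$. Their values at any other point are therefore $M\xi$ and $M\zeta$, for a matrix $M$ within $O(\omega^{-1/2})$ of the identity. The substitution $\alpha'=M^T\alpha$ changes the weight $\psi$ by $O(\omega^{-1/2})$ on a bounded set. Hence $P$ varies by $O(\omega^{-1/2}|J|^2\omega^{-2}|\zeta|^{-1})$ on $C_m\times C_{m'}$. By \eqref{B2} these pairs contribute $O(\ell^2\omega^{-1/2})$, which proves \eqref{var}.

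\emph{Step 3: condition {\rm(R1)}.} Consider the intervals $I\subset[\omega/4,4\omega]$ with endpoints $\omega$ and $\omega\pm k^{16d}/\varrho$, $k\ge1$, and put $X_k=B+k^{16d}$. By \eqref{var} and Chebyshev's inequality, the probability that $|D_I|>X_k^{1-2\gamma}$ for one of them is at most
\[
C\sum_kX_k^{4\gamma-1/(8d)}\le C\sum_k(B+k^{16d})^{-1/(12d)} .
\]
This tends to zero as $B\to\infty$. The integral of $\rho$ between consecutive endpoints is $O(X_k^{1-1/(16d)})$, and $N$ is monotone. So outside the exceptional event, $|D_I|\lesssim X(x)^{1-2\gamma}$ for every interval with endpoints $\omega$ and $x\in[\omega/2,2\omega]$. For large $B$ this implies (R1) in $[\omega/2,2\omega]$.

\emph{Step 4: condition {\rm(R2)}.} Consider the pairs $i\ne j$ with $\lambda_j\in[\omega/2,2\omega]$, $r_j\le\ell$ and $\varrho|\lambda_i-\lambda_j|\le s\le1$. By \eqref{B1} and \eqref{B2}, their expected number is $O(\ell s)$. Hence (R2) fails in $[\omega/2,2\omega]$ with probability at most
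\[
C\sum_{k\ge0}2^kB\exp\big(-(2^kB)^{\gamma/(10d)}\big),
\]
which also tends to zero as $B\to\infty$.

\emph{Step 5: the coefficients.} By \eqref{B1}, the expected number of $\lambda_j\in[\omega/2,2\omega]$ with $r_j\le s$ is $O(s)$. This proves the claim about $\delta$. It also shows that all these $r_j$ exceed $1/B$ with probability $1-O(1/B)$, and that $\mathbb E\sum_{r_j>1/B}r_j^{-2}\lesssim B$. Therefore $\sum r_j^{-2}\le B^2$ with probability $1-O(1/B)$.

For these modes $|\hat u_j|\asymp\omega^{-2}/r_j$, and the remaining modes contribute $O(\omega^{-2})$ to $\|u\|$. Thus $\|u\|\lesssim B\omega^{-2}$. On the other hand, for every $j$ we have $|\omega-\lambda_j|\le X(\lambda_j)/\varrho$ and $\omega+\lambda_j\lesssim\omega X(\lambda_j)$. Hence
\[
|\hat u_j|\gtrsim\omega^{-2}X(\lambda_j)^{-d-2}\gtrsim\|u\|\,X(\lambda_j)^{-d-3}.
\]
Since $X\ge B$, this gives \eqref{coef} with $\Lambda=\|u\|$ when $B$ is large.\qed

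\end{document}
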